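\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\trace}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{Noether numbers of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Noether number $\beta(G)$ of a finite group $G$ is the least $d$ such that the polynomial invariants of every complex representation of $G$ are generated in degree at most $d$. We prove that $\beta(S)\leq |S|^{1/3+o(1)}$ for non-abelian finite simple groups $S$, and that the exponent $1/3$ is best possible. Heged\H{u}s, Mar\'oti and Pyber asked whether $\beta(S)$ is at most the square of the largest element order. We show that this is so for all sufficiently large simple groups of Lie type of any given rank. We also prove that $\log\beta(A_n)=n^{1/2+o(1)}$, and that an arbitrary finite group $G$ has Noether number at least a fixed power of $|G|$ only if it has an element whose order is at least a fixed power of $|G|$.
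\end{abstract}

\maketitle

In 1916 Emmy Noether proved that, whenever a finite group $G$ acts linearly on a complex vector space $V$, the algebra $\C[V]^G$ is generated by invariants of degree at most $|G|$ \cite{noether}. The least integer that can replace $|G|$ here, for all $V$ at once, is called the {\it Noether number} $\beta(G)$. Schmid showed that $\beta$ does not increase on passing to a subgroup or a quotient, and that $\beta(G)=|G|$ precisely when $G$ is cyclic \cite{schmid}. In particular $\beta(G)$ is at least the order of any element of $G$. Cziszter and Domokos classified the groups with $\beta(G)\geq |G|/2$ \cite{cd}, and Heged\H{u}s, Mar\'oti and Pyber went on to prove the following \cite{hmp}.

\begin{thm}\label{t: hmp}
The ratio $|G|/\beta(G)$ is bounded on a family of finite groups if and only if these groups have characteristic cyclic subgroups of bounded index. If $S$ is a sporadic simple group or a finite simple group of Lie type, then $\beta(S)\leq |S|^{39/40}$.
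\end{thm}

The same authors asked whether something far stronger is true: is the Noether number of a finite simple group at most the square of its largest element order? For a group of large rank the distance between this question and Theorem~\ref{t: hmp} is very great, and the alternating groups are not covered by the bound $|S|^{39/40}$ at all. The usual way to bound $\beta(S)$ is to pass to a subgroup, and this costs a factor equal to the index.

In this paper we give a way of passing to a section of a group that does not cost its index. The method is analytic, and the price paid depends on diameters of Cayley graphs. It allows us to find the correct exponent in Theorem~\ref{t: hmp} for large simple groups, and to answer the question of Heged\H{u}s, Mar\'oti and Pyber for large groups of bounded rank.

\section{Main results}

All groups are finite unless stated otherwise, and all invariants are taken over $\C$. Simple groups are non-abelian. We write $N(G)$ for the largest order of an element of $G$, so that
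\begin{equation}\label{e: lower}
\beta(G)\geq N(G).
\end{equation}
The letter $C$ denotes a positive constant, which may change from line to line and is absolute unless it carries a subscript.

\begin{thm}\label{t: simple}
Let $S$ be a finite simple group.
\begin{enumerate}
\item We have $\beta(S)\leq |S|^{1/3+o(1)}$ as $|S|\to\infty$. The exponent cannot be lowered, since $\beta(\mathrm{PSL}_2(q))=q^{1+o(1)}$.
\item For each $r$, all but finitely many simple groups $S$ of Lie type and rank at most $r$ satisfy $\beta(S)\leq N(S)^2$.
\end{enumerate}
\end{thm}

The next two theorems are both used in the proof of Theorem~\ref{t: simple}. The first deals with permutation groups.

\begin{thm}\label{t: permutation}
If $n\geq 2$ and $G\leq S_n$, then $\beta(G)\leq \exp\big(C\sqrt n\,(\log n)^4\big)$.
\end{thm}

Landau proved that $\log N(S_n)\sim\sqrt{n\log n}$ \cite{landau}, and $A_n$ contains a copy of $S_{n-2}$. So Theorem~\ref{t: permutation} and \eqref{e: lower} show that $\log\beta(A_n)$ and $\log\beta(S_n)$ are both $n^{1/2+o(1)}$.

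The second is a counterpart, on the logarithmic scale, of the first assertion of Theorem~\ref{t: hmp}.

\begin{thm}\label{t: general}
For each $\epsilon>0$ there is a constant $C_\epsilon$ such that every finite group $G$ satisfies
$$\beta(G)\leq C_\epsilon\, N(G)^{C_\epsilon}\,|G|^\epsilon.$$
Thus, along any sequence of groups of order tending to infinity, $\beta(G)=|G|^{o(1)}$ if and only if $N(G)=|G|^{o(1)}$.
\end{thm}

These results do not answer the question of \cite{hmp} in full. For alternating groups we obtain $N(S)^{(\log n)^{O(1)}}$ in place of $N(S)^2$, and for classical groups of unbounded rank we obtain only $|S|^{o(1)}$.

\subsection{The descent theorem}

In \S\ref{s: robust} we define a number $b(G)\geq\beta(G)$, a quantitative version of the Noether number. It equals $1$ for the trivial group. All of our upper bounds are proved for $b$, and all come from the next result.

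For $\Sigma\subseteq G$ let $\Sigma^{(k)}$ be the set of products of at most $k$ elements of $\Sigma\cup\Sigma^{-1}$, including the identity. The {\it diameter} $\diam(G)$ is the least $k$ such that $\Sigma^{(k)}=G$ for every generating set $\Sigma$.

\begin{thm}\label{t: descent}
Let $G$ be a non-trivial group, let $\ell=\lceil\log_2|G|\rceil$, and let $k,m,B$ be positive integers. Suppose that for every subset $\Sigma$ of $G$ there are subgroups $K\trianglelefteq\Gamma\leq\langle\Sigma\rangle$ such that
$$K\subseteq\Sigma^{(k)},\qquad |\langle\Sigma\rangle:\Gamma|\leq m,\qquad b(\Gamma/K)\leq B.$$
Then, for every positive integer $r$,
$$b(G)\leq m^2B\,|G|^{2/r}(17k\ell)^{2r+4}.$$
\end{thm}

\begin{cor}\label{c: descent}
Under the hypotheses of Theorem~\ref{t: descent},
$$b(G)\leq m^2B\exp\big(C\sqrt{\ell\log(2k\ell)}\big).$$
In particular, if every subgroup of $G$ has diameter at most $\Delta$, then
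\begin{equation}\label{e: diameter}
b(G)\leq \exp\big(C\sqrt{\ell\log(2\Delta\ell)}\big).
\end{equation}
\end{cor}
\begin{proof}
We may assume that $k\leq|G|$, so that $\log(2k\ell)\leq C\ell$. Now take $r=\lceil\sqrt{\ell/\log(2k\ell)}\,\rceil$. For \eqref{e: diameter} take $K=\Gamma=\langle\Sigma\rangle$.
\end{proof}

\subsection{Structure of the paper}

The number $b(G)$ is introduced in \S\ref{s: robust}, and Theorem~\ref{t: descent} is proved in \S\ref{s: descent}. These two sections are elementary. In \S\ref{s: approximate} we use the structure theory of approximate groups to deduce Theorem~\ref{t: general}, together with a bound for linear groups. Theorems~\ref{t: permutation} and \ref{t: simple}, which depend on the classification of finite simple groups, are proved in \S\ref{s: permutation} and \S\ref{s: simple}. We discuss what remains open in \S\ref{s: further}.

\section{A robust Noether number}\label{s: robust}

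\subsection{The definition}

Let $V_1,\dots,V_n$ be unitary $G$-modules and let $E$ be a Hilbert space, all of finite dimension. Put
$$\mathcal H=V_1\otimes\dots\otimes V_n\otimes E.$$
For $I\subseteq[n]=\{1,\dots,n\}$ and $g\in G$, let $g_I$ be the operator on $\mathcal H$ that acts as $g$ on the factors $V_i$ with $i\in I$, and as the identity on all other factors. For $H\leq G$ put
$$e^H_I=\frac1{|H|}\sum_{h\in H}h_I,\qquad e_I=e^G_I.$$
These are orthogonal projections. If $I$ and $J$ are disjoint then $e^H_I$ and $e^H_J$ commute, and
\begin{equation}\label{e: merge}
e^H_Ie^H_J\leq e^H_{I\cup J}
\end{equation}
because the image of the left-hand side lies in that of the right.

We define $b(G)$ to be the least positive integer $d$ with the following property. For every such $\mathcal H$, with $n$ arbitrary, and every $\psi\in\mathcal H$, there are disjoint non-empty sets $I_1,\dots,I_s\subseteq[n]$, where $s\geq0$, such that
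\begin{itemize}
\item each $I_a$ has size at most $d$;
\item fewer than $d$ elements of $[n]$ lie in no $I_a$;
\item $\|e_{I_1}\cdots e_{I_s}\psi\|\geq|G|^{-n}\|\psi\|$.
\end{itemize}
We allow $b(G)=\infty$ for now; \eqref{e: diameter} will show that this does not occur.

\begin{lem}\label{l: beta}
$\beta(G)\leq b(G)$.
\end{lem}
\begin{proof}
Let $d=b(G)$ and let $V$ be a $\C G$-module. Take $n=d$, $E=\C$ and $V_i=V^*$, with an invariant inner product. Then $s\geq1$ in the definition, so no non-zero vector is killed by all of the $e_I$ with $I\neq\emptyset$. Hence the images of these orthogonal projections span $(V^*)^{\otimes d}$.

Apply the multiplication map $(V^*)^{\otimes d}\to\C[V]$. We find that every form of degree $d$ lies in the ideal generated by the homogeneous invariants of degrees $1,\dots,d$. A homogeneous invariant of degree greater than $d$ can therefore be written as $\sum f_ih_i$, where the $f_i$ are such invariants and the $h_i$ are forms of positive degree. Averaging over $G$ we may take the $h_i$ to be invariant, and the result follows by induction on the degree.
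\end{proof}

\subsection{Three reduction lemmas}

The following lemmas are quantitative forms of familiar facts about $\beta$, for which see \cite{schmid}.

\begin{lem}\label{l: abelian}
If $A$ is abelian of exponent $e$, then $b(A)\leq e(1+\log|A|)$.
\end{lem}
\begin{proof}
Let $d$ be the Davenport constant of the character group of $A$. Thus any $d$ characters have a non-empty subsequence with trivial product. A theorem of van Emde Boas and Kruyswijk gives $d\leq e(1+\log|A|)$; see \cite[Theorem 1.1]{agp}.

Splitting each $V_i$ into isotypic components, we write $\mathcal H$ as an orthogonal sum of $|A|^n$ subspaces, indexed by sequences of characters $(\chi_1,\dots,\chi_n)$. Each is preserved by every $e_I$. In one of them the component of $\psi$ has norm at least $|A|^{-n/2}\|\psi\|$. From the corresponding sequence remove subsequences $I_1,I_2,\dots$ with trivial product and length at most $d$, until fewer than $d$ terms remain. The projections $e_{I_a}$ fix the chosen component.
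\end{proof}

\begin{lem}\label{l: extension}
If $K\trianglelefteq G$, then $b(G)\leq b(K)\,b(G/K)$.
\end{lem}
\begin{proof}
Put $d_1=b(K)$ and $d_2=b(G/K)$. Given $\psi$, choose $I_1,\dots,I_s$ for $K$ and put $\psi'=\prod_a e^K_{I_a}\psi$. Then $\psi'\in W_1\otimes\dots\otimes W_s\otimes E'$, where $W_a$ is the space of $K$-fixed vectors in $\bigotimes_{i\in I_a}V_i$ and $E'$ is the product of the remaining factors. Each $W_a$ is a unitary $G/K$-module. Applying the definition of $b(G/K)$ to $\psi'$, we get disjoint sets $J_1,J_2,\dots$, each a union of at most $d_2$ of the $I_a$, with
$$\Big\|\prod_c e_{J_c}\psi'\Big\|\geq|G/K|^{-s}|K|^{-n}\|\psi\|\geq|G|^{-n}\|\psi\|.$$
They leave at most $(d_1-1)+(d_2-1)d_1<d_1d_2$ indices uncovered. Since $K$ is normal, each $e_{J_c}$ commutes with each $e^K_{I_a}$. So the left-hand side does not decrease when $\psi'$ is replaced by $\psi$.
\end{proof}

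The identity behind the third lemma is the one used in Benson's version of the proof, by Fleischmann and Fogarty, of Noether's bound in coprime characteristic \cite{fleischmann, fogarty}.

\begin{lem}\label{l: index}
Let $\Gamma\leq H\leq G$ and let $M\geq|H:\Gamma|$ be an integer. Let $I_1,\dots,I_s$ be disjoint subsets of $[n]$ and let $\psi\in\mathcal H$. Then there is a set $I$, the union of all but at most $M-1$ of the $I_a$, such that
$$\|e^H_I\psi\|\geq 2^{-Ms}\Big\|\prod_{a=1}^s e^\Gamma_{I_a}\psi\Big\|.$$
\end{lem}
\begin{proof}
Let $x_1\Gamma,\dots,x_m\Gamma$ be the left cosets of $\Gamma$ in $H$, and suppose that $s\geq m$. For every $h\in H$ we have
$$\prod_{a=1}^m e^\Gamma_{I_a}\big(1-(x_a^{-1}h)_{I_a}\big)=0,$$
since the factor with $h\in x_a\Gamma$ vanishes. Expand this and average over $h$. Writing $I_J=\bigcup_{a\in J}I_a$, we get
$$\prod_{a=1}^m e^\Gamma_{I_a}=\sum_{\emptyset\neq J\subseteq[m]}(-1)^{|J|+1}\Big(\prod_{a\in J}e^\Gamma_{I_a}(x_a^{-1})_{I_a}\Big)\,e^H_{I_J}\prod_{a\in[m]\setminus J}e^\Gamma_{I_a}.$$
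The bracketed operators have norm at most $1$. So for any vector $\phi$ there is a non-empty $J\subseteq[m]$ with
$$\Big\|e^H_{I_J}\prod_{a\in[m]\setminus J}e^\Gamma_{I_a}\phi\Big\|\geq2^{-m}\Big\|\prod_{a=1}^m e^\Gamma_{I_a}\phi\Big\|.$$

Now start with the expression $\prod_{a=1}^s e^\Gamma_{I_a}\psi$. As long as at least $m$ factors $e^\Gamma_{I_a}$ remain, we can replace one or more of them by a single factor $e^H_{I_J}$, losing at most a factor $2^M$ in norm. This stops after at most $s$ steps. Delete the remaining factors $e^\Gamma_{I_a}$, which cannot decrease the norm, and apply \eqref{e: merge}.
\end{proof}

\section{The descent theorem}\label{s: descent}

The idea is clearest for a vector $\psi=x^{\otimes d}$, where $x$ is a unit vector. Then $\|e_I\psi\|^2$ is the average of $\langle gx,x\rangle^{|I|}$ over $G$, and for large $I$ only the elements that nearly fix $x$ matter. At each of $r+1$ levels of precision these elements generate a subgroup. Two consecutive subgroups in this chain have index at most $|G|^{1/r}$, and we work inside them.

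A general tensor does not come with a vector $x$. As a substitute we symmetrize, and then condition on tests applied to some of the tensor factors. Conditioning of this kind is familiar from quantum de Finetti theorems and from the rounding of sum-of-squares relaxations \cite{bks, bh}, although we need no results from those subjects.

\subsection{Symmetric weights}

Let $V$ be a finite-dimensional Hilbert space. A {\it weight on $n$ factors} is a positive semidefinite operator $\sigma$ on $V^{\otimes n}$ that commutes with all permutations of the factors. For an operator $A$ on $V^{\otimes j}$, where $j\leq n$, we write $\sigma(A)=\trace(\sigma\cdot(A\otimes 1))$. It does not matter on which $j$ factors $A$ is placed. We call $\sigma$ a {\it state} if $\sigma(1)=1$.

\begin{lem}\label{l: exchangeable}
Let $\sigma$ be a weight on $n$ factors, and let $Q$ be a Hermitian operator on $V$ with $0\leq Q\leq1$.
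\begin{enumerate}
\item Suppose that $\sigma(1)\leq1$, that $1\leq u\leq n/2$ and that $\pi=\sigma(Q^{\otimes u})>0$. Then
$$\frac{\sigma\big(Q^{\otimes u}\otimes(1-Q)\big)}{\pi}\leq\frac{\log_2(1/\pi)+2}{u}.$$
\item Suppose that $\sigma$ is a state, that $8\leq2t\leq v\leq n/2$ and that $\sigma(1-Q)\leq t/(4v)$. Then $\sigma(Q^{\otimes v})\geq4^{-t}$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $Q_0=Q$ and $Q_1=1-Q$. For $j\leq n$ the formula $\mu(y)=\sigma(Q_{y_1}\otimes\dots\otimes Q_{y_j})$ defines a permutation-invariant measure on $\{0,1\}^j$ of total mass $\sigma(1)$. Write $|y|=\sum y_i$.

For (1) take $j=2u$. Let $\mathcal E$ be the set of $y$ that vanish in the first $u$ places, so that $\mu(\mathcal E)=\pi$. Among the $y$ with $|y|=w$, the proportion lying in $\mathcal E$ is $\binom uw/\binom{2u}w\leq2^{-w}$. Therefore
$$u\,\sigma\big(Q^{\otimes u}\otimes(1-Q)\big)=\sum_{y\in\mathcal E}|y|\mu(y)\leq\sum_{w\geq1}\min\{\pi,2^{-w}\}\leq\pi\big(\log_2(1/\pi)+2\big).$$

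For (2) take $j=2v$. The mean of $|y|$ is at most $t/2$, so $|y|\leq t$ with probability at least $1/2$. Given that $|y|=w\leq v/2$, the probability that $y$ vanishes in the first $v$ places is $\binom vw/\binom{2v}w\geq3^{-w}$. Hence $\sigma(Q^{\otimes v})\geq\frac12 3^{-t}\geq4^{-t}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t: descent}}

Define
$$M=\lceil m|G|^{1/r}\rceil,\qquad t=4M^2B,\qquad \eta=2^{-8\ell t},\qquad R=288k^2\ell^2,$$
$$j_i=R^{r+1-i},\qquad u_i=j_it/2\quad(0\leq i\leq r),\qquad d=(\ell+4)u_0.$$
Then
$$d\leq10\ell M^2BR^{r+1}\leq m^2B|G|^{2/r}R^{r+2},$$
so it is enough to prove that $b(G)\leq d$. We shall prove the following.

\medskip
\noindent{\bf Claim.} {\it For every unit vector $\psi\in V_1\otimes\dots\otimes V_d\otimes E$ there is a non-empty $I\subseteq[d]$ with $\|e_I\psi\|\geq2^{-|I|}$.}
\medskip

Given a tensor with $n$ factors $V_i$, we can apply the claim repeatedly to $d$ factors that have not yet been covered, absorbing the others into $E$. The total loss in norm is at most a factor $2^n\leq|G|^n$. So the claim implies that $b(G)\leq d$.

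\subsubsection*{Step 1: symmetrizing}
Embed all of the $V_i$ in one unitary module $V$. Take the orthogonal projection onto $\psi$, take its partial trace over $E$, and average over all permutations of the $d$ factors. This gives a state $\omega$ on $d$ factors. The number $a_j=\omega(e_{[j]})$ is the mean of $\|e_I\psi\|^2$ over the sets $I$ of size $j$. Assume that the claim fails. Then
\begin{equation}\label{e: assume}
a_j\leq4^{-j}\qquad(0\leq j\leq d).
\end{equation}

\subsubsection*{Step 2: conditioning}
For $g\in G$ let $Q_g$ be the absolute value of the normal operator $(1+g)/2$ on $V$. Thus $0\leq Q_g\leq1$, and
\begin{equation}\label{e: Q}
(g-1)^*(g-1)=4(1-Q_g^2)\leq8(1-Q_g).
\end{equation}
We run a process in rounds $i=0,1,2,\dots$, starting from $\sigma=\omega$ and $\Sigma=\emptyset$. In round $i$, as long as there is some $g\notin\langle\Sigma\rangle$ with $\sigma(Q_g^{\otimes u_i})>\eta$, we add one such $g$ to $\Sigma$ and replace $\sigma$ by the state
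$$A\mapsto\frac{\sigma(Q_g^{\otimes u_i}\otimes A)}{\sigma(Q_g^{\otimes u_i})},$$
which has $u_i$ fewer factors. We call $Q_g^{\otimes u_i}$ a {\it test}. Each test enlarges $\langle\Sigma\rangle$, so there are at most $\ell$ tests in all, and at least $4u_0$ factors always remain.

Let $\Sigma_i$ be the set $\Sigma$ at the end of round $i$. We stop after the first round $i\geq1$ for which $|\langle\Sigma_i\rangle:\langle\Sigma_{i-1}\rangle|\leq|G|^{1/r}$. This happens for some $i\leq r$. Fix this $i$, let $\sigma$ be the final state, and put $H=\langle\Sigma_i\rangle$. Since round $i$ has ended,
\begin{equation}\label{e: far}
\sigma(Q_g^{\otimes u_i})\leq\eta\qquad(g\in G\setminus H).
\end{equation}
If $T$ is the tensor product of all the tests, then $0\leq T\leq1$ and
\begin{equation}\label{e: cost}
\sigma(A)=\omega(T\otimes A)/\pi,\qquad\text{where }\pi=\omega(T)\geq\eta^\ell.
\end{equation}
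Let $K$ and $\Gamma$ be the subgroups that the hypothesis provides for $\Sigma_{i-1}$. Note that $|H:\Gamma|\leq M$.

\subsubsection*{Step 3: the subgroup $K$}
Let $g\in\Sigma_{i-1}$. Its test is $Q_g^{\otimes u}$ for some $u$ with $u_{i-1}\leq u\leq u_0$. Let $T'$ be the tensor product of the other tests, and apply Lemma~\ref{l: exchangeable}(1) to the weight $A\mapsto\omega(T'\otimes A)$. This gives
$$\sigma(1-Q_g)\leq\frac{8\ell^2t+2}{u_{i-1}}\leq\frac{18\ell^2}{j_{i-1}}.$$
Put $\nu(g)=\sigma\big((g-1)^*(g-1)\big)^{1/2}$. Then $\nu(g^{-1})=\nu(g)$, and $\nu(gh)\leq\nu(g)+\nu(h)$ because $gh-1=g(h-1)+(g-1)$. By \eqref{e: Q} and the inclusion $K\subseteq\Sigma_{i-1}^{(k)}$, we have $\nu(h)^2\leq144k^2\ell^2/j_{i-1}$ for all $h\in K$.

Let $P$ be the orthogonal projection of $V$ onto its $K$-fixed vectors. The mean of $(h-1)^*(h-1)$ over $K$ is $2(1-P)$. So
$$\sigma(1-P)\leq\frac{72k^2\ell^2}{j_{i-1}}=\frac1{4j_i}.$$
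Put $v=j_it=2u_i$. Lemma~\ref{l: exchangeable}(2) now gives
\begin{equation}\label{e: K}
\sigma(P^{\otimes v})\geq4^{-t}.
\end{equation}

\subsubsection*{Step 4: the subgroup $H$}
Let $U=V\otimes\C^2=V\oplus V$, and let $g\in G$ act on $U$ as $g\oplus1$. Let $\tilde\sigma$ be the state on $U^{\otimes v}$ obtained by restricting $\sigma$ to $v$ factors and tensoring with $2^{-v}$ times the identity of $(\C^2)^{\otimes v}$. For $I\subseteq[v]$ we have
\begin{equation}\label{e: lazy}
\tilde\sigma(g_I)=\sigma\Big(\big(\tfrac{1+g}2\big)^{\otimes|I|}\Big).
\end{equation}
Choose a Hilbert space $E'$ and a unit vector $\phi\in U^{\otimes v}\otimes E'$ such that $\tilde\sigma(A)=\langle A\phi,\phi\rangle$ for all operators $A$ on $U^{\otimes v}$.

The projection onto the space $U^K$ of $K$-fixed vectors is $\tilde P=P\oplus1\geq P\oplus P$. So $\|\tilde P^{\otimes v}\phi\|\geq2^{-t}$, by \eqref{e: K}. Divide the $v$ factors into $t$ {\it cells} of size $j_i$. Then $\tilde P^{\otimes v}\phi\in W^{\otimes t}\otimes E'$, where $W=(U^K)^{\otimes j_i}$ is a unitary $\Gamma/K$-module. We apply the definition of $b(\Gamma/K)$ to this vector, and note that $\tilde P$ commutes with $\Gamma$. This yields disjoint sets $I_a\subseteq[v]$, each a union of at most $B$ cells, which leave fewer than $B$ cells uncovered and satisfy
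$$\Big\|\prod_a e^\Gamma_{I_a}\phi\Big\|\geq|G|^{-t}2^{-t}.$$
Merge these sets greedily into sets consisting of at least $M$ and at most $M+B$ cells, discarding fewer than $M$ cells at the end. By \eqref{e: merge} the inequality remains true, and there are now at most $t/M$ sets. Lemma~\ref{l: index} gives a set $I$ with
\begin{equation}\label{e: H}
\tilde\sigma(e^H_I)=\|e^H_I\phi\|^2\geq\big(|G|^{-t}4^{-t}\big)^2\geq2^{-6\ell t}.
\end{equation}
The number of cells outside $I$ is at most
$$B+M+(M-1)(M+B)=M(M+B)\leq t/2.$$
So $u=|I|$ satisfies $u\geq v/2=u_i$.

\subsubsection*{Step 5: the group $G$}
For $g\notin H$, \eqref{e: lazy} and \eqref{e: far} give
$$|\tilde\sigma(g_I)|\leq\sigma(Q_g^{\otimes u})\leq\sigma(Q_g^{\otimes u_i})\leq\eta.$$
Combining this with \eqref{e: H}, we obtain
$$\tilde\sigma(e_I)=\frac{|H|}{|G|}\tilde\sigma(e^H_I)+\frac1{|G|}\sum_{g\notin H}\tilde\sigma(g_I)\geq2^{-7\ell t}-\eta\geq\eta.$$
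On the other hand, we can expand \eqref{e: lazy} and average over $G$. By \eqref{e: cost} and \eqref{e: assume},
$$\tilde\sigma(e_I)=2^{-u}\sum_{j=0}^u\binom uj\sigma(e_{[j]})\leq\eta^{-\ell}\,2^{-u}\sum_{j=0}^u\binom uja_j\leq\eta^{-\ell}(5/8)^u.$$
Thus $2^{-u/2}\geq(5/8)^u\geq\eta^{\ell+1}\geq2^{-16\ell^2t}$, and so $u\leq32\ell^2t$. But $u\geq u_r=Rt/2\geq144\ell^2t$. This contradiction proves the claim, and with it Theorem~\ref{t: descent}. \qed

\section{Approximate groups}\label{s: approximate}

\subsection{Arbitrary groups}

We use the theorem of Breuillard, Green and Tao \cite[Theorem 1.6]{bgt} in the following form. If $A$ is a $\kappa$-approximate group, then there are subgroups $K\trianglelefteq\Gamma\leq\langle A\rangle$ such that $K\subseteq A^4$, the group $\Gamma/K$ is nilpotent of class at most $C_\kappa$, and $A$ is covered by $C_\kappa$ left cosets of $\Gamma$. We also need a simple observation.

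\begin{lem}\label{l: cosets}
Let $\Gamma\leq\langle\Sigma\rangle$. If $\Sigma^{(\rho)}$ is covered by $m$ left cosets of $\Gamma$, where $m\leq\rho$, then $|\langle\Sigma\rangle:\Gamma|\leq m$.
\end{lem}
\begin{proof}
The number of left cosets meeting $\Sigma^{(j)}$ increases strictly with $j$ until it reaches the index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: general}]
Fix $\theta\in(0,1)$. We may assume that $|G|$ is large in terms of $\theta$. Let $\Sigma\subseteq G$, put $s=\lceil\theta\log_5|G|\rceil$, and consider the radii $5^i\lceil|G|^\theta\rceil$ for $0\leq i<s$. One of them, say $\rho$, satisfies
$$|\Sigma^{(5\rho)}|\leq|G|^{1/s}|\Sigma^{(\rho)}|\leq5^{1/\theta}|\Sigma^{(\rho)}|,$$
and we have $|G|^\theta\leq\rho\leq2|G|^{2\theta}$. By Ruzsa's covering lemma $\Sigma^{(2\rho)}$ is a $C_\theta$-approximate group. Let $K$ and $\Gamma$ be the subgroups given by the theorem just quoted. Then $K\subseteq\Sigma^{(8\rho)}$, and $|\langle\Sigma\rangle:\Gamma|\leq C_\theta$ by Lemma~\ref{l: cosets}.

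Every abelian section of $G$ has exponent at most $N(G)$. So Lemmas~\ref{l: abelian} and \ref{l: extension} give $b(\Gamma/K)\leq\big(N(G)(1+\log|G|)\big)^{C_\theta}$. By Corollary~\ref{c: descent},
$$b(G)\leq C_\theta\big(N(G)(1+\log|G|)\big)^{C_\theta}\,|G|^{C\sqrt\theta}.$$
Choose $\theta$ so that $C\sqrt\theta\leq\epsilon/2$, and apply Lemma~\ref{l: beta}. The last assertion of the theorem follows from this and \eqref{e: lower}.
\end{proof}

\subsection{Linear groups}

For linear groups there is a structure theorem with polynomial bounds, due to Eberhard, Murphy, Pyber and Szab\'o \cite{emps}. For each $n$ there is an integer $c=c(n)$ with the following property. Let $F$ be a field, let $\kappa\geq2$, and let $A$ be a finite symmetric subset of $\mathrm{GL}_n(F)$ with $1\in A$ and $|A^3|\leq\kappa|A|$. Then there are subgroups $K\trianglelefteq\Gamma\trianglelefteq\langle A\rangle$ such that $K\subseteq A^c$, the group $\Gamma/K$ is nilpotent, and $A$ is covered by $\kappa^c$ cosets of $\Gamma$.

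Let $F$ be algebraically closed of characteristic $p>0$, let $n\geq2$, and let $G$ be a finite subgroup of $\mathrm{GL}_n(F)$. A nilpotent subgroup $Y$ of $G$ is the direct product of its Sylow $p$-subgroup $Y_p$ and a $p'$-group $Y_{p'}$. Let $\delta(Y)$ be the derived length of the commutator subgroup of $Y_p$, so that $\delta(Y)=0$ if $Y_p$ is abelian. The unitriangular group has derived length $\lceil\log_2n\rceil$, so
\begin{equation}\label{e: delta}
\delta(Y)\leq\lceil\log_2n\rceil-1.
\end{equation}
Define $\gamma(G)$ to be the maximum of $N(Y)\,p^{\delta(Y)}$ over all nilpotent subgroups $Y$ of $G$.

\begin{prop}\label{p: linear}
With this notation, $\beta(G)\leq\gamma(G)\exp\big(C_n(\log|G|)^{3/4}\big)$.
\end{prop}
\begin{proof}
We may assume that $G\neq1$. Put $\ell=\lceil\log_2|G|\rceil$, $s=\lceil 2c\sqrt\ell\,\rceil$ and $\kappa=2|G|^{1/s}$. Then $\kappa^c\leq2^{c(1+\ell/s)}\leq3^s$. Let $\Sigma\subseteq G$. For some $i$ with $s\leq i<2s$, the set $A=\Sigma^{(3^i)}$ satisfies $|A^3|\leq\kappa|A|$. Take $K$ and $\Gamma$ as above. Then $K\subseteq\Sigma^{(k)}$ with $k=c\cdot9^s$, and $|\langle\Sigma\rangle:\Gamma|\leq3^s$ by Lemma~\ref{l: cosets}.

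Let $Y\leq\Gamma$ be minimal subject to $YK=\Gamma$. Then $Y\cap K$ lies in the Frattini subgroup of $Y$, so $Y$ is nilpotent. The nilpotent $p'$-group $Y_{p'}$ is monomial over $F$, so it has an abelian subgroup $Z$ of index at most $n!$. Put $\Gamma_0=Y_pZK$, a subgroup of index at most $n!$ in $\Gamma$.

The group $\Gamma_0/K$ is a quotient of $Y_p\times Z$. The first factor of its derived series has exponent at most $N(Y)$. There are at most $\delta(Y)$ further factors, and each has exponent less than $pn$, this being a bound for the order of a unipotent element. Lemmas~\ref{l: abelian} and \ref{l: extension} give
$$b(\Gamma_0/K)\leq\gamma(G)\big(n(1+\log|G|)\big)^n.$$
Now apply Corollary~\ref{c: descent}, in which $\log k$ and $\log m$ are both at most $C_n\sqrt\ell$.
\end{proof}

\section{Permutation groups}\label{s: permutation}

In this section we prove Theorem~\ref{t: permutation}. The bound \eqref{e: diameter} is not enough, since $S_n$ has cyclic subgroups of very large diameter. Instead we apply Theorem~\ref{t: descent} with a carefully chosen perfect group $K$, and use induction on $n$.

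We need two published results. Helfgott and Seress \cite{hs} proved that a transitive group of degree $n$ has diameter at most $\exp(O((\log n)^4\log\log n))$. Mar\'oti \cite{maroti} proved that a primitive group $P$ of degree $t\geq2$ is one of four Mathieu groups, or has order at most $t^{1+\log_2t}$, or lies between $(A_m)^r$ and $S_m\wr S_r$ in the product action on $k$-subsets, where $t=\binom mk^r$ and $1\leq k\leq m/2$. It follows that $P$ is of one of the following types.
\begin{enumerate}
\item[(I)] $P$ contains $A_t$.
\item[(II)] $t\geq10$, and $P$ has a faithful action of degree at most $2\sqrt t$.
\item[(III)] $\log|P|\leq C(\log t)^2$.
\end{enumerate}
Indeed the product actions with $m\leq4$ are of type III, while if $m\geq5$ and $(k,r)\neq(1,1)$ then $mr\leq2\sqrt t$. If several types apply, we assign the first.

\subsection{Short words}

Call a group {\it semisimple} if it is a direct product of simple groups, possibly none. For a group $X$, let $\Phi_1(X)$ be the smallest normal subgroup of the derived group $X'$ with semisimple quotient. Put $\Phi_0(X)=X$ and $\Phi_{i+1}(X)=\Phi_1(\Phi_i(X))$, and let $\lambda(X)$ be the least $i$ with $\Phi_i(X)=1$.

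These subgroups are characteristic, and $\lambda(X)\leq\log_2|X|$. If $K\trianglelefteq X$ then $\Phi_i(X/K)=\Phi_i(X)K/K$ and $\Phi_i(K)\leq\Phi_i(X)$. So $\lambda$ does not increase on passing to normal subgroups or quotients, and $\lambda(X)\leq\lambda(K)+\lambda(X/K)$. For a subdirect product, $\lambda$ is the maximum of its values on the factors. For a soluble group it is the derived length.

\begin{lem}\label{l: length}
If $H\leq S_n$, then $\lambda(H)\leq C(\log n)^2$.
\end{lem}
\begin{proof}
We use induction on $n$. An intransitive group is a subdirect product of groups of smaller degree. Suppose that $H$ is transitive, with $x>1$ blocks of size $y>1$. The kernel of the action on blocks is a subdirect product of groups of degree $y$, so
$$\lambda(H)\leq C(\log x)^2+C(\log y)^2\leq C(\log n)^2.$$
Primitive groups of type I have $\lambda\leq3$. Those of type II have a faithful action of smaller degree. For type III we use $\lambda(H)\leq\log_2|H|$.
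\end{proof}

The next lemma uses standard arguments, in the manner of Babai and Seress \cite{bs}.

\begin{lem}\label{l: words}
Let $n\geq3$ and $\tau\geq2$, and let $H=\langle\Sigma\rangle\leq S_n$.
\begin{enumerate}
\item If every abelian composition factor of $H$ has order at most $\tau$, then
$$\diam(H)\leq\exp\big(C\tau(\log n)^3+C(\log n)^7\big).$$
\item Every perfect normal subgroup $K$ of $H$ is generated by a subset of $\Sigma^{(k)}$, where $k\leq\exp(C(\log n)^7)$.
\end{enumerate}
\end{lem}
\begin{proof}
Recall Schreier's lemma: if $Y\trianglelefteq X$, then $Y$ is generated by words of length at most $2\diam(X/Y)+1$ in any given generators of $X$. It implies that
\begin{equation}\label{e: schreier}
2\diam(X)+1\leq(2\diam(X/Y)+1)(2\diam(Y)+1).
\end{equation}

We first show that a semisimple section $T_1\times\dots\times T_s$ of $S_n$ has diameter at most $\exp(C(\log n)^5)$. By running down a chain of point stabilizers we see that each $T_i$ has a proper subgroup of index at most $n$. So $\diam(T_i)\leq D$ for some $D\leq\exp(C(\log n)^5)$, by \cite{hs}. Suppose that $s\geq2$ and $i\neq j$. By Schreier's lemma, every element of $T_i$ is the $i$th coordinate of a word of length at most $3D^2$ with trivial $j$th coordinate. Every element of $T_i$ is a commutator \cite{lost}. So, by taking a commutator of two words, we can combine their sets of trivial coordinates and still prescribe the $i$th coordinate. After $\lceil\log_2s\rceil$ such rounds every element of the subgroup $T_i$ is a word of length at most $12s^2D^2$. The diameter is therefore at most $12s^3D^2$, and $s\leq n^2$.

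For (1), note that an abelian factor $A$ of a normal series of $H$ has exponent at most $n^\tau$, since an element of $S_n$ of prime power order has order at most $n$. Hence $\diam(A)\leq n^\tau\log_2|A|$. By Lemma~\ref{l: length}, $H$ has a normal series with at most $C(\log n)^2$ factors, each abelian or semisimple. Now use \eqref{e: schreier}.

For (2), we first observe that the derived group of any group $X$ is generated by words of length at most $4+2\log_2|X|$ in given generators. To see this, conjugate the commutators of the generators by all words of length at most $j$. The subgroups so generated increase strictly with $j$ until they reach $X'$.

Now let $H_i/K=\Phi_i(H/K)$. As $K$ is perfect we have $K\leq H_i'$, so $H_{i+1}$ is a normal subgroup of $H_i'$ with semisimple quotient. By the observation and Schreier's lemma, $H_{i+1}$ is generated by words of length at most $\exp(C(\log n)^5)$ in any given generators of $H_i$. We reach $K$ after at most $C(\log n)^2$ steps.
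\end{proof}

\subsection{A normal subgroup of small diameter}

Let $f(n)$ be the maximum of $\log b(G)$ over all $G\leq S_n$, with $f(0)=0$. This is finite by \eqref{e: diameter}.

\begin{prop}\label{p: structure}
Let $n\geq3$ and $H=\langle\Sigma\rangle\leq S_n$. There is a normal subgroup $K$ of $H$ such that $K\subseteq\Sigma^{(k)}$ for some $k\leq\exp(C(\log n)^7)$, and
$$\log b(H/K)\leq f(\lfloor n/1024\rfloor)+f(\lfloor n/16\rfloor)+C\sqrt n\,(\log n)^{7/2}.$$
\end{prop}
\begin{proof}
Put $L=1024$. In each orbit of $H$ of size at least $L$, choose a block that is minimal among the blocks of size at least $L$; it may be the whole orbit. Inside it choose a maximal proper sub-block; this may be a single point, and it has size less than $L$. We call the $H$-translates of these {\it large blocks} and {\it small blocks} respectively. The stabilizer of a large block $D$ induces a primitive group $P_D$ on the small blocks inside $D$. Let $t_D\geq2$ be its degree.

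Define normal subgroups $H\geq H_1\geq H_2\geq H_3\geq K$ of $H$ as follows. The group $H_1$ is the kernel of the action on large blocks. The group $H_2$ is the kernel of the map from $H_1$ to the product of the $P_D$ of type II. The group $H_3$ is the kernel of the map from $H_2$ to the product of the $P_D$ of type III. Finally $K$ is the last term of the derived series of $H_3$.

The kernel of the action of $H_3$ on small blocks has all of its orbits of size less than $L$. The quotient by this kernel is a subdirect product of normal subgroups of groups of type I. So every abelian composition factor of $H_3$, and hence of $K$, has order less than $L$. As $K$ is perfect, the two parts of Lemma~\ref{l: words} give $K\subseteq\Sigma^{(k)}$ with $k$ as required.

By Lemma~\ref{l: extension} it remains to bound $b$ on each of the four factors.

There are at most $n/L$ large blocks, so $\log b(H/H_1)\leq f(\lfloor n/1024\rfloor)$.

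The group $H_1/H_2$ has a faithful action of degree at most
$$\sum_D2\sqrt{t_D}\leq\sum_D\frac{2|D|}{\sqrt L}\leq\frac n{16},$$
so $\log b(H_1/H_2)\leq f(\lfloor n/16\rfloor)$.

The group $H_2/H_3$ has a normal series with a factor $Y_\tau$ for each power of two $\tau$ with $2\leq\tau\leq n$. Here $Y_\tau$ embeds in the product of those $P_D$ of type III for which $\tau\leq t_D<2\tau$. There are at most $n/\tau$ of these, so $\log|Y_\tau|\leq C(n/\tau)(\log\tau)^2$. Also $Y_\tau$ is a permutation group of degree at most $n$ whose orbits have size less than $2\tau$. So Lemma~\ref{l: words}(1) applies to all of its subgroups, with $2\tau$ in place of $\tau$. By \eqref{e: diameter},
$$\log b(Y_\tau)\leq C\sqrt n\Big((\log n)^{5/2}+\frac{\log\tau}{\sqrt\tau}(\log n)^{7/2}\Big).$$
Summing over $\tau$ gives $\log b(H_2/H_3)\leq C\sqrt n(\log n)^{7/2}$.

Finally $H_3/K$ is soluble, of derived length at most $C(\log n)^2$ by Lemma~\ref{l: length}. The factors of its derived series have exponent at most $N(S_n)\leq\exp(C\sqrt{n\log n})$. Lemmas~\ref{l: abelian} and \ref{l: extension} give $\log b(H_3/K)\leq C\sqrt n(\log n)^{5/2}$.
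\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: permutation}]
Let $n\geq 3$ and $1\neq G\leq S_n$. Apply Corollary~\ref{c: descent} with $\Gamma=\langle\Sigma\rangle$ and with $K$ as in Proposition~\ref{p: structure}. Since $\log|G|\leq n\log n$, we obtain
$$f(n)\leq f(\lfloor n/1024\rfloor)+f(\lfloor n/16\rfloor)+C\sqrt n\,(\log n)^4.$$
As $\frac1{32}+\frac14<1$, induction shows that $f(n)\leq C'\sqrt n\,(\log(n+2))^4$ for a suitable constant $C'$. The result follows from Lemma~\ref{l: beta}.
\end{proof}

\section{Simple groups}\label{s: simple}

\subsection{Groups of bounded rank}

Let $S$ be a simple group of Lie type, arising from a simple algebraic group of rank $r$ and dimension $D$ in characteristic $p$. In this subsection $r$ is fixed, and the constants implied by $\ll$, $\gg$ and $\asymp$ may depend on $r$. We normalize the field parameter $q$ so that $|S|\asymp q^D$. For Suzuki and Ree groups this means that $q^2$ is an odd power of $p$. In all cases $p\ll q$ and $D\geq r(r+2)$.

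We shall use the standard estimate
\begin{equation}\label{e: order}
N(S)\ll q^r.
\end{equation}
Indeed, in the simply connected group a semisimple element lies in a maximal torus and so has order $\ll q^r$. If an element has a non-trivial unipotent part, then its semisimple part is central in a connected reductive subgroup of maximal rank that is not a torus. So the element has order $\ll q^{r-1}p$.

Write $S=G/Z(G)$, where $G\leq\mathrm{GL}_n(\overline{\mathbb F}_p)$ is quasisimple and $n$ is given in the table below. The centre has bounded order, so $N(G)\asymp N(S)$. The last column gives an integer $a$ with $1\leq a\leq r$ and $N(S)\gg q^a$, as is seen from the usual cyclic tori.

$$\begin{array}{l|c|c}
S & n & a\\ \hline
\mathrm{PSL}_m(q),\ \mathrm{PSU}_m(q) & m & m-1\\
\mathrm{PSp}_{2m}(q),\ m\geq2 & 2m & m\\
\Omega_{2m+1}(q),\ m\geq3 & 2m+1 & m\\
\mathrm{P}\Omega^{\pm}_{2m}(q),\ m\geq4 & 2m & m-1\\
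{}^3D_4(q) & 8 & 4\\
E_6(q),\ {}^2E_6(q) & 27 & 6\\
E_7(q) & 56 & 6\\
E_8(q) & 248 & 8\\ \hline
F_4(q) & 26 & 4\\
G_2(q) & 7 & 2\\
\text{Suzuki and Ree groups} & 4,\ 7,\ 26 & 1
\end{array}$$

\begin{lem}\label{l: gamma}
We have $\gamma(G)\ll N(S)\,q^{a-1}$. If $S$ is $\mathrm{PSL}_3(q)$ or $\mathrm{PSU}_3(q)$, then $\gamma(G)\ll q^2$.
\end{lem}
\begin{proof}
Let $Y$ be a nilpotent subgroup of $G$. In the upper part of the table we have $n\leq2^a$, so $\delta(Y)\leq a-1$ by \eqref{e: delta}. A Sylow $p$-subgroup of $F_4(q)$ has class at most $11$, and hence derived length at most $4$, so there $\delta(Y)\leq3$. For Suzuki and Ree groups $p\leq3$, so $p^{\delta(Y)}$ is bounded.

Let $G=G_2(q)$, so that $\delta(Y)\leq2$. If $Y$ is a $p$-group, then $N(Y)p^{\delta(Y)}\ll p^3\ll N(S)q$. Otherwise $Y_p$ centralizes a non-trivial semisimple element. The eigenvalues of this element are $1,x^{\pm1},y^{\pm1},z^{\pm1}$ with $xyz=1$, so its eigenspaces have dimension at most $4$. They are preserved by $Y_p$, so $\delta(Y)\leq1$. This proves the first assertion.

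Finally let $n=3$. If $Y_p$ is abelian, then $N(Y)p^{\delta(Y)}\ll q^2$ by \eqref{e: order}. If not, then the same argument with eigenspaces shows that $Y_{p'}$ consists of scalars, and so $N(Y)p^{\delta(Y)}\ll p^2$.
\end{proof}

Since $\beta(S)\leq\beta(G)$, Proposition~\ref{p: linear} and Lemma~\ref{l: gamma} give
\begin{equation}\label{e: bounded rank}
\beta(S)\leq N(S)\,q^{a-1+o(1)}\qquad(q\to\infty).
\end{equation}
They also give $\beta(S)\leq q^{2+o(1)}$ for $\mathrm{PSL}_3(q)$ and $\mathrm{PSU}_3(q)$.

\subsection{Proof of Theorem~\ref{t: simple}}

Part (2) follows from \eqref{e: bounded rank}, because $N(S)\gg q^a$.

For part (1), first fix the rank $r$. By \eqref{e: order} and \eqref{e: bounded rank} we have $\beta(S)\leq q^{2r-1+o(1)}$. The inequality $D\geq3(2r-1)$ follows from $D\geq r(r+2)$ when $r\neq2$, and it also holds in types $B_2$ and $G_2$. In type $A_2$ we have $D=8$ and $\beta(S)\leq q^{2+o(1)}$. So $\beta(S)\leq|S|^{1/3+o(1)}$ in each fixed rank.

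A classical group of rank $r$ satisfies $N(S)\leq q^{Cr}$ and $|S|\geq q^{r^2/C}$, with $C$ absolute. So Theorem~\ref{t: general}, with $\epsilon=1/8$, gives $\beta(S)\leq|S|^{1/4}$ once $r$ exceeds an absolute constant. Theorem~\ref{t: permutation} gives the same bound for large alternating groups. The finitely many remaining simple groups do not affect the statement.

Lastly, for $S=\mathrm{PSL}_2(q)$ we have $a=1$ and $N(S)\asymp q$. So \eqref{e: lower} and \eqref{e: bounded rank} give $\beta(S)=q^{1+o(1)}=|S|^{1/3+o(1)}$. \qed

\section{Further work}\label{s: further}

\subsection{Unbounded rank}

The inequality $\beta(S)\leq N(S)^2$ remains open for alternating groups, for classical groups in which the field is not large in terms of the rank, and for small groups. For $A_n$, better diameter bounds would lower the power of $\log n$ in Theorem~\ref{t: permutation}. They would not suffice to answer the question: even with $k$ polynomial in $n$, the factor lost in Corollary~\ref{c: descent} is $\exp(C\sqrt n\log n)$, which exceeds every fixed power of $N(A_n)$.

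\subsection{Unipotent subgroups}

Proposition~\ref{p: linear} and \eqref{e: delta} show that $\beta(S)=N(S)^{1+o(1)}$ for groups of Lie type of fixed rank and fixed characteristic. When $p$ grows we lose the factor $p^{\delta(Y)}$. It arises only because we treat a $p$-group one derived factor at a time, and we expect that it can be removed.

\begin{conj}
For simple groups $S$ of Lie type of bounded rank, $\beta(S)=N(S)^{1+o(1)}$ as $|S|\to\infty$.
\end{conj}

\subsection{Positive characteristic}

Noether's bound holds over every field whose characteristic does not divide $|G|$ \cite{fleischmann, fogarty}. The proof of Theorem~\ref{t: descent} depends on a positive definite inner product, and we do not know how to carry it over to such fields.

\end{document}
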